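\documentclass[twoside,12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\lcm}{\mathrm{lcm}}

\begin{document}

\title[`Jordan partitions' by counting degrees]{`Jordan partitions' and their $p$-parts:\\ a proof by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1,\dots,\lambda_b$ be the block sizes in the Jordan form of the
tensor product of two unipotent Jordan blocks, of sizes $r$ and $s$, over a field
$F$ of prime characteristic~$p$. Glasby, Praeger and Xia deduced from Renaud's
recursive algorithm that $\lcm(r,s)$ and $\gcd(\lambda_1,\dots,\lambda_b)$ have
the same $p$-part. We give a short direct proof. It compares two bases of
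$F[X,Y]/(X^r,Y^s)$, and shows in addition that $\gcd(\lambda_1,\dots,\lambda_b)$
divides $r$ or~$s$. The same bases give short proofs of the two conjectures of
McFall which those authors settled.
\end{abstract}

\maketitle
\centerline{\noindent AMS Subject Classification (2010): 15A69, 15A21, 13C05}

\section{Introduction}

Fix a field $F$ of prime characteristic $p$ and positive integers $r$ and $s$, and
write $J_r$ for the unipotent $r\times r$ Jordan block over~$F$. The matrix
$J_r\otimes J_s$ is similar to $J_{\lambda_1}\oplus\cdots\oplus J_{\lambda_b}$ for
unique integers $\lambda_1\geq\cdots\geq\lambda_b>0$. These form the `Jordan
partition' $\lambda(r,s,p)$ of $rs$, which is symmetric in $r$ and~$s$. For a
positive integer $n$, the highest power of $p$ that divides $n$ is its
\emph{$p$-part}~$n_p$.

If $p^n\geq\max(r,s)$, then $J_r$ defines an indecomposable module $V_r$ for the
cyclic group of order~$p^n$. In the notation of the Green ring~\cite{Green}, the
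Jordan partition records the decomposition
\[
  V_r\otimes V_s=V_{\lambda_1}\oplus\cdots\oplus V_{\lambda_b}.
\]
When $p\geq r+s-1$ one has $\lambda_i=r+s+1-2i$, see~\cite{Srinivasan}. For smaller
$p$ the parts can be found by recursion on the base-$p$ digits of $r$ and $s$, as
in Renaud~\cite{Renaud}, or from determinants of binomial coefficients, as in Iima
and Iwamatsu~\cite{II}.

Glasby, Praeger and Xia~\cite{GPX} used these algorithms to establish three
general properties of $\lambda(r,s,p)$. Our purpose is to prove all three directly
from the definition. The main one is the first assertion of Theorem~\ref{T:gcd},
which is \cite[Theorem~2]{GPX}. The proof given there is an induction with four
cases, and each step rests on Renaud's reduction formula. The proof below needs
only the Jordan canonical form, the identity $(x+y)^p=x^p+y^p$, and a complex root
of unity. Part~(a) also restricts the prime divisors of the gcd other than~$p$.

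\begin{theorem}\label{T:gcd}
Let $V_r\otimes V_s=\bigoplus_{i=1}^bV_{\lambda_i}$, and put
$g=\gcd(\lambda_1,\dots,\lambda_b)$. Then $\lcm(r,s)_p=g_p$. More precisely,
\begin{itemize}
\item[(a)] $g$ divides $r$ or $s$, and
\item[(b)] every power of $p$ that divides $r$ or $s$ also divides $g$.
\end{itemize}
\end{theorem}

\begin{notation}\label{N:mult}
Let $\mu_1>\cdots>\mu_t$ be the distinct parts of $\lambda(r,s,p)$, and let $m_j$ be
the number of parts equal to $\mu_j$. Thus
$V_r\otimes V_s=\bigoplus_{j=1}^tm_jV_{\mu_j}$.
\end{notation}

The other two properties, \cite[Theorems~4 and~5]{GPX}, settled conjectures of
McFall~\cite{McFall}.

\begin{theorem}\label{T:mult}
A repeated part of $\lambda(r,s,p)$ is a multiple of $p$. That is, $m_j>1$ implies
$p\mid\mu_j$.
\end{theorem}

\begin{theorem}\label{T:formula}
Given $r+s$, each of the sequences $\mu_1,\dots,\mu_t$ and $m_1,\dots,m_t$
determines the other. Explicitly, for $1\leq j\leq t$,\footnote{The factor $(-1)^i$
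in~\eqref{E:m} is missing from the statement in the arXiv version of~\cite{GPX}.
The recurrence proved there is correct, and~\eqref{E:m} is its solution.}
\begin{align}
  \mu_j&=r+s-m_j-2\sum_{i=1}^{j-1}m_i,\label{E:mu}\\
  m_j&=(-1)^{j-1}\left[r+s+2\sum_{i=1}^{j-1}(-1)^i\mu_i\right]-\mu_j.\label{E:m}
\end{align}
\end{theorem}

Several of our ingredients have appeared before, although we prove everything that
we use. The polynomial model in Section~\ref{S:bases} is that of~\cite{II}
and~\cite[\S2]{GPXper}. Lemma~\ref{L:basis} is a form of the known description of
Jordan types in two variables by monomial bases, see~\cite{AIK}, and
Corollary~\ref{C:count} is equivalent to a lemma of Norman~\cite[Lemma~3]{Norman}.
The root of unity in Theorem~\ref{T:gcd}(a) is used as in de Bruijn's theorem on
filling a box with bricks~\cite{deBruijn}. The proof of Theorem~\ref{T:gcd}(b) is
the standard argument that tensoring with an induced module gives an induced
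module, written in coordinates.

The closest recent work is by Kyomuhangi, Marangone, Raicu and Reed. They describe
the graded form of the decomposition \cite[Proposition~3.1]{KMRR26}, and prove
Theorem~\ref{T:gcd}(b) for the first power of $p$ \cite[Lemma~5.1]{KMRR24}, a case
which also follows from~\cite{BC}. They show further that $p\nmid\lambda_i$ forces
$\lambda_i=r+s+1-2i$ \cite[Theorem~1.8(1)]{KMRR26}, and this implies
Theorem~\ref{T:mult}. Our proof of Theorem~\ref{T:mult} differentiates a single
relation, a device used for related problems in~\cite{LN,Monsky}. What we
contribute is the observation that a count of degrees gives
Theorem~\ref{T:gcd}(a), and that no algorithm is then needed for any of the three
theorems. We know of no earlier proof of the full equality $\lcm(r,s)_p=g_p$ other
than the one in~\cite{GPX}.

Section~\ref{S:bases} constructs the two bases, and Section~\ref{S:proofs} proves
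Theorems~\ref{T:gcd} and~\ref{T:mult}. Theorem~\ref{T:formula} is proved in
Section~\ref{S:Norman}. Section~\ref{S:equal} gives an application to the case
$r=s$.

\section{Two Bases}\label{S:bases}

Let $A=F[X,Y]/(X^r,Y^s)$, write $x$ and $y$ for the images of $X$ and $Y$, and put
$z=x+y$. Our first basis of $A$ consists of the monomials $x^iy^j$ with
$0\leq i<r$ and $0\leq j<s$. In this basis, multiplication by $(1+x)(1+y)$ has
matrix $J_r\otimes J_s$. Since $1+x$ is a unit, the substitution $x\mapsto x$,
$y\mapsto(1+x)y$ is an automorphism of $A$, and it sends $z$ to $(1+x)(1+y)-1$.
Hence \emph{the $\lambda_i$ are the sizes of the Jordan blocks of multiplication by
$z$ on $A$}. In particular, $b=\dim A/zA=\dim F[X]/(X^r,X^s)=\min(r,s)$.

The second basis consists of monomials in $x$ and $z$.

\begin{lemma}\label{L:basis}
For $1\leq i\leq b$ and $k\geq0$, we have $x^{i-1}z^k\notin z^{k+1}A$ if and only if
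$k<\lambda_i$. The elements $x^{i-1}z^k$ with $1\leq i\leq b$ and
$0\leq k<\lambda_i$ form a basis of~$A$.
\end{lemma}

\begin{proof}
The dimension $c_k$ of $z^kA/z^{k+1}A$ is the number of Jordan blocks of size
greater than~$k$, so $i\leq c_k$ if and only if $k<\lambda_i$. As $x$ and $z$
generate $A$, this quotient is spanned by the images of $z^k,xz^k,x^2z^k,\dots$.
As $x$ is nilpotent, the nonzero images form an initial segment of this sequence
and are linearly independent. So exactly the first $c_k$ images are nonzero, and
they form a basis of $z^kA/z^{k+1}A$. Letting $k$ vary gives a basis of~$A$.
\end{proof}

\begin{corollary}\label{C:count}
In the polynomial ring $\mathbb{Z}[T]$,
\begin{equation}\label{E:count}
  (1-T^r)(1-T^s)=(1-T)\sum_{i=1}^bT^{i-1}(1-T^{\lambda_i}).
\end{equation}
\end{corollary}

\begin{proof}
The algebra $A$ is graded by total degree, and both bases consist of homogeneous
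elements. They therefore have equally many elements of each degree, that is,
\[
  \sum_{i=0}^{r-1}\sum_{j=0}^{s-1}T^{i+j}
  =\sum_{i=1}^b\sum_{k=0}^{\lambda_i-1}T^{i-1+k}.
\]
Now multiply by $(1-T)^2$.
\end{proof}

\section{Proofs of Theorems~\ref{T:gcd} and~\ref{T:mult}}\label{S:proofs}

\begin{proof}[Proof of Theorem~\textup{\ref{T:gcd}}]
(a) Let $\zeta\in\mathbb{C}$ be a primitive $g$th root of unity. The right side
of~\eqref{E:count} vanishes at $T=\zeta$. Hence $\zeta^r=1$ or $\zeta^s=1$, and so
$g$ divides $r$ or~$s$.

(b) Let $q$ be a power of $p$ dividing $s$, say. The subalgebra $B$ of $A$
generated by $x$ and $y^q$ has dimension $rs/q$, and it contains $z^q=x^q+y^q$.
Since $B$ and $z$ generate $A$, it follows that
\[
  A=B+zB+\cdots+z^{q-1}B.
\]
Take a Jordan basis for multiplication by $z^q$ on $B$, and replace each of its
chains $w,z^qw,\dots,z^{q(\ell-1)}w$, where $z^{q\ell}w=0$, by the chain
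$w,zw,\dots,z^{q\ell-1}w$. The new chains span $A$, and their total length is
$q\dim B=\dim A$. Thus they form a Jordan basis for multiplication by $z$ on $A$,
and every $\lambda_i$ is a multiple of~$q$.

Finally, $\lcm(r,s)_p=\max(r_p,s_p)$. This is at least $g_p$ by~(a), and at most
$g_p$ by~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:mult}}]
The derivation $X\,\partial/\partial X$ multiplies each monomial by a scalar, so it
preserves the ideal $(X^r,Y^s)$. It induces a derivation $D$ of $A$ with
$D(x)=D(z)=x$.

Suppose that $\lambda_i=\lambda_{i+1}=\mu$. Since $\lambda_i=\mu$,
Lemma~\ref{L:basis} gives $x^{i-1}z^\mu\in z^{\mu+1}A$. By the product rule, $D$ maps
$z^{\mu+1}A$ into $z^\mu A$. Hence
\[
  D(x^{i-1}z^\mu)=(i-1)x^{i-1}z^\mu+\mu x^iz^{\mu-1}\in z^\mu A,
\]
and so $\mu x^iz^{\mu-1}\in z^\mu A$. Since $\lambda_{i+1}=\mu$, the same lemma gives
$x^iz^{\mu-1}\notin z^\mu A$. Therefore $\mu=0$ in~$F$.
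\end{proof}

\section{Norman's Permutation}\label{S:Norman}

By symmetry we may take $r\leq s$ in this section, so that $b=r$.
Dividing~\eqref{E:count} by $1-T$ and cancelling $\sum_{i=1}^rT^{i-1}$ from both
sides leaves
\begin{equation}\label{E:perm}
  \sum_{i=1}^rT^{\lambda_i+i-1}=T^s+T^{s+1}+\cdots+T^{r+s-1}.
\end{equation}
In other words, the numbers $\lambda_i+i-1$ are a permutation of
$s,s+1,\dots,r+s-1$, as Norman~\cite{Norman} found. For example,
$\lambda(5,5,2)=(8,8,4,4,1)$ gives $8,9,6,7,5$. Theorem~\ref{T:formula} follows
from~\eqref{E:perm} by an argument with intervals, which is essentially the one
in~\cite[\S3]{GPXNor}.

\begin{proof}[Proof of Theorem~\textup{\ref{T:formula}}]
Put $k_0=0$ and $k_j=m_1+\cdots+m_j$. As $i$ runs from $k_{j-1}+1$ to $k_j$, the number
$\lambda_i+i-1$ runs through the interval
\[
  I_j=\{\mu_j+k_{j-1},\dots,\mu_j+k_j-1\}
\]
of $m_j$ integers. By~\eqref{E:perm}, the intervals $I_1,\dots,I_t$ partition
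$\{s,\dots,r+s-1\}$. For $j<t$, the inequality $\mu_{j+1}<\mu_j$ says that
$\min I_{j+1}\leq\max I_j$. These two intervals are disjoint, so $I_{j+1}$ lies
entirely below~$I_j$. Consequently, for each $j$, exactly $k_{j-1}$ elements of
$\{s,\dots,r+s-1\}$ lie above $I_j$. Thus $\mu_j+k_j-1=r+s-1-k_{j-1}$, which
is~\eqref{E:mu}.

From~\eqref{E:mu} we obtain McFall's recurrence, namely $m_1=r+s-\mu_1$ and
$m_j=\mu_{j-1}-\mu_j-m_{j-1}$ for $1<j\leq t$. In terms of
$u_j=(-1)^{j-1}(m_j+\mu_j)$, it reads $u_1=r+s$ and
$u_j=u_{j-1}+2(-1)^{j-1}\mu_{j-1}$. Summing gives~\eqref{E:m}.
\end{proof}

\section{A result for \texorpdfstring{$r=s$}{r=s}}\label{S:equal}

We close with \cite[Theorem~13]{GPX}, which was originally obtained from binomial
determinants and Lucas' theorem.

\begin{theorem}
For the partition $\lambda(r,r,p)$ we have $\mu_t=m_t=r_p$.
\end{theorem}

\begin{proof}
Write $r=aq$ where $q=r_p$. Expanding $0=y^r=(z^q-x^q)^a$ and using $x^r=0$ shows
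that $ax^{r-q}z^q\in z^{2q}A\subseteq z^{q+1}A$. As $p\nmid a$, Lemma~\ref{L:basis}
gives $\lambda_{r-q+1}\leq q$. Every part is a multiple of $q$ by
Theorem~\ref{T:gcd}(b), so $\mu_t=q$. Finally, \eqref{E:mu} gives
$\mu_t=2r-m_t-2(r-m_t)=m_t$.
\end{proof}

\end{document}
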